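\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Fund}{Fund}
\DeclareMathOperator{\Pic}{Pic}
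\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fib}{fib}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\broken}{\mathsf{Broken}}
\newcommand{\traj}{\mathsf{Traj}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hA}{\widehat{A}}

\begin{document}

\title{Gradient flows and broken lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a gradient-like flow on a compact space $X$ we attach a nonunital $A_\infty$-algebra, using the map from its space of trajectories to the stack $\broken$ of Lurie and Tanaka. We prove that modules over this algebra are equivalent to sheaves on $X$ which are constant along the unstable sets. Each module determines a Maurer--Cartan element, whose solution is the cohomology of the corresponding sheaf, filtered by sublevel sets. This yields the construction of the stable homotopy type of a manifold proposed by Lurie and Tanaka, with no transversality or nondegeneracy hypothesis: it applies to every Morse--Bott or real-analytic function and every metric. When the trajectory spaces are topological manifolds with boundary, as in exact Floer theory, we classify their fundamental cycles by a canonical map $X \to \mathrm{B}\Pic(\Sph)$, defined without smooth structures or index theory.
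\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns dynamical systems of the following kind:

\begin{definition}\label{def.gradient}
Let $X$ be a nonempty compact metric space with a continuous action $(t,x) \mapsto t\cdot x$ of $\RR$, let $Z \subseteq X$ be the set of fixed points, and let $h: X \to \RR$ be continuous. We call $(X,h)$ a {\it gradient space} if:
\begin{itemize}
\item[$(G1)$] The function $h$ is strictly increasing along every nonconstant orbit.
\item[$(G2)$] The function $h$ takes finitely many values $c_0 < \cdots < c_n$ on $Z$.
\item[$(G3)$] For every $\epsilon>0$ there is a $\delta>0$ such that $|h(t\cdot x) - h(x)| < \delta$ implies $d(t\cdot x,x) < \epsilon$.
\end{itemize}
We write $Z_j = Z \cap h^{-1}(c_j)$, and we fix numbers $b_j$ with $c_0 < b_1 < c_1 < \cdots < c_n < b_{n+1}$.
\end{definition}

\begin{example}\label{ex.smooth}
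Let $M$ be a closed Riemannian manifold and let $h$ be a Morse function, a Morse--Bott function, or a real-analytic function. The flow of $\nabla h$ makes $M$ a gradient space (Proposition \ref{prop.criteria}). The metric is arbitrary, and in the analytic case $Z$ can be singular.
\end{example}

\begin{example}\label{ex.floer}
Let $L_0, L_1$ be closed exact Lagrangians in a Liouville manifold, with nonempty transverse intersection. The holomorphic strips of finite energy between them form a compact space $X$ in the $C^\infty_{\mathrm{loc}}$-topology (compare \cite{floer}). Translation of strips and the symplectic action make $X$ a gradient space with $Z = L_0 \cap L_1$.
\end{example}

Every orbit of a gradient space has a source $e_-(x)$ and a target $e_+(x)$ in $Z$. Chains of orbits form a compact space $\traj$, which maps to the moduli stack $\broken$ of broken lines introduced by Lurie and Tanaka \cite{LT}. They proved that factorizable sheaves on $\broken$ are nonunital $A_\infty$-algebras, as the first step of the following program \cite[Remark 1.0.8]{LT}. For a Morse function and a generic metric, $\traj$ should give an $A_\infty$-algebra in spectra. A fundamental cycle on $\traj$ should give a Maurer--Cartan element. The solution of the resulting deformation problem should be the filtered stable homotopy type of the manifold. We carry out this program for all gradient spaces.

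Let all sheaves take values in a fixed compactly generated stable $\infty$-category $\cC$, such as the $\infty$-category $\Sp$ of spectra. Let $W$ be the disjoint union, over $i<j$, of the spaces of points of $X$ with source in $Z_i$ and target in $Z_j$. Pulling back to $W$ and integrating gives a functor
$$ A = e_{+!}\, e_-^{\ast}: \Shv(Z) \to \Shv(Z). $$
The map $\traj \to \broken$ makes $A$ a nonunital algebra under composition (Construction \ref{con.algebra}). If $Z$ is finite and $\cC = \Sp$, then $A$ is a matrix of spectra. Its entries are the compactly supported cochains on the spaces $W(p,q)$ of points flowing from $p$ to $q$, and its product records the breaking of trajectories.

We call an $A$-module $V \in \Shv(Z)$ a {\it cycle on $\traj$}. The reason is that the action $AV \to V$ is adjoint to a map
$$ \kappa_V: e_-^{\ast} V \to e_+^{!} V $$
of sheaves on $W$. For finite $Z$, this is a Borel--Moore class on each $W(p,q)$ with coefficients in maps from $V_p$ to $V_q$. The rest of the module structure makes these classes coherently compatible with breaking. Our first result classifies cycles. Call a sheaf on $X$ {\it constructible} if its restriction to each unstable set $e_-^{-1}(Z_i)$ is pulled back from $Z_i$.

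\begin{theorem}\label{thm.A}
For every gradient space $X$, integration along the stable sets lifts to an equivalence of $\infty$-categories
$$ \wH: \Shv^{c}(X) \simeq \Mod_A(\Shv(Z)) $$
from constructible sheaves on $X$ to cycles on $\traj$ (see Theorem \ref{thm.classification}).
\end{theorem}

In particular, the constant sheaf determines a canonical cycle, however singular $\traj$ may be. For a Morse function, its class $\kappa$ is the localized intersection product of the stable and unstable manifolds (Example \ref{ex.virtual}). For a degenerate function, its underlying sheaf on $Z$ is the sheaf of real vanishing cycles (Proposition \ref{prop.vanishing}).

A {\it Maurer--Cartan element} on objects $V_0, \ldots, V_n$ of $\cC$ is a homotopy coherent differential on them. Its {\it solution} is a tower in $\cC$ with layers $V_j$ (see \S \ref{sec.towers}). Our second result solves the deformation problem posed by a cycle:

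\begin{theorem}\label{thm.B}
Every cycle $V$ on $\traj$ determines a Maurer--Cartan element $\MC(V)$ on the objects $\Gamma(Z_j,V)$. If $V = \wH\sF$, then the solution of $\MC(V)$ is the tower
$$ \Gamma(X,\sF) \to \Gamma(\{h \leq b_n\},\sF) \to \cdots \to \Gamma(\{h \leq b_1\},\sF). $$
In particular, for $M$ as in Example \ref{ex.smooth}, the canonical cycle $\wH\Sph$ has as its solution the Spanier--Whitehead dual of $\Sigma^\infty_+ M$, filtered by the sublevel sets of $h$.
\end{theorem}

We say that a cycle $V$ is {\it fundamental} if $\kappa_V$ is an equivalence. We say that $X$ is {\it regular} if $Z$ is finite and each $\traj(p,q)$ is a topological manifold whose boundary consists of the broken trajectories. This holds for Morse--Smale flows \cite{wehrheim}. It also holds in Example \ref{ex.floer} for regular almost complex structures \cite{large}, although $X$ is then usually not a manifold and the constant sheaf is of no use. Our third result finds all fundamental cycles:

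\begin{theorem}\label{thm.C}
Let $X$ be a regular gradient space and let $\cC = \Sp$. There is a canonical map $\theta: X \to \mathrm{B}\Pic(\Sph)$, depending only on the topological flow, such that fundamental cycles on $\traj$ are equivalent to $\theta$-twisted local systems of spectra on $X$. The fundamental cycles for which each $V_p$ is a sphere correspond to nullhomotopies of $\theta$. Each of these determines a sheaf $\sF$ on $X$, and $\Gamma(X,\sF)$ is a filtered spectrum with one cell for each fixed point.
\end{theorem}

For a Morse--Smale flow on $M$, it follows that such cycles are the same as stable spherical fibrations on $M$ (Corollary \ref{cor.smale}). In Example \ref{ex.floer}, it follows that graded Floer cohomology over $\mathbf{F}_2$ is the cohomology of a canonical sheaf on the space of strips (Corollary \ref{cor.floer}).

\begin{warning}
In Example \ref{ex.floer}, we expect $\theta$ to come from the Lagrangian difference map to $U/O$, and $\Gamma(X,\sF)$ to agree, up to duality, with the spectrum of \cite{CJS} when the latter is defined. We prove neither comparison, and we do not study invariance under change of Floer data.
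\end{warning}

\begin{remark}[Earlier Work]
Cohen, Jones and Segal \cite{CJS} built spectra from smooth framed flow categories. That theory is developed in \cite{AB24, HO}, and twists by $\mathrm{B}\Pic(\Sph)$ go back to Furuta and Douglas \cite{douglas}. Topological Kuranishi charts are used in \cite{AB21}, with orientations supplied as extra data. Under transversality hypotheses, framed flow categories are known to recover $\Sigma^\infty_+M$ and its Thom spectra \cite{cohen, CK}, and Fourel \cite{fourel} identifies the flow category with the exit path category, which gives another description of constructible sheaves. Without transversality, Calle and Liu \cite{CL} show that the flow category of a Morse function recovers $M$ if the trajectory spaces are locally contractible, and can fail to do so otherwise. Theorems \ref{thm.A} and \ref{thm.B} apply to their counterexample, since they use sheaf cohomology in place of singular chains. Kirwan and Nanda \cite{KN} reconstruct $M$ from an arbitrary analytic gradient flow by replacing the trajectory spaces with contacts between isolating blocks.
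\end{remark}

\begin{remark}[Methods]
Integration along stable sets is the hyperbolic localization of Braden \cite{braden}. The space $D$ of \S \ref{sec.traj} and the proof of Proposition \ref{prop.adjunction} are adapted from the work of Drinfeld and Gaitsgory \cite{DG} on algebraic $\mathbf{G}_m$-actions. We observe that the fiber powers of $D$ describe the pullbacks of $\traj$ to the charts of $\broken$. This identifies the monad of hyperbolic localization with the algebra sought in \cite{LT}.
\end{remark}

\section{Gradient Spaces}

This section collects the point-set topology that we need. Throughout, $X$ is a gradient space.

\subsection{Stable and Unstable Sets}

\begin{notation}
For $x \in X$, the function $h(t\cdot x)$ is monotone and bounded, so by $(G3)$ the limits $e_{\pm}(x) = \lim_{t \to \pm\infty} t\cdot x$ exist. They are fixed points. Define $\ell_\pm(x)$ by $e_\pm(x) \in Z_{\ell_\pm(x)}$. Then $\ell_-(x) \leq \ell_+(x)$, with equality exactly when $x \in Z$. Since $h(e_+(x)) = \sup_t h(t\cdot x)$, the function $\ell_+$ is lower semicontinuous. Similarly, $\ell_-$ is upper semicontinuous. The sets $X^\pm_i = \{\ell_\pm = i\}$ are therefore locally closed. We put
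$$ X^\pm = \coprod_i X_i^\pm, \qquad W = \coprod_{i<j} X_i^- \cap X_j^+, $$
and write $\iota_\pm: X^\pm \to X$ for the evident continuous bijections. Note that $X^- \times_X X^+ = Z \amalg W$. For $p,q \in Z$, we write $X_p^\pm = e_\pm^{-1}(p)$ and $W(p,q) = X_p^- \cap X_q^+$.
\end{notation}

\begin{lemma}\label{lem.extend}
The action extends to continuous maps $[0,\infty] \times X^+ \to X^+$ and $[-\infty,0] \times X^- \to X^-$. In particular, $e_\pm: X^\pm \to Z$ is continuous, and $X^\pm$ deformation retracts onto $Z$ over $Z$.
\end{lemma}

\begin{proof}
Fix $x \in X_j^+$ and $\epsilon>0$. Choose $\delta$ as in $(G3)$ and $T$ with $h(T\cdot x) > c_j - \delta$. The same inequality holds for all $y \in X_j^+$ near $x$, and then $d(t\cdot y, T\cdot y) \leq \epsilon$ for $T \leq t \leq \infty$. This proves continuity at $(\infty,x)$. The other case is symmetric.
\end{proof}

\begin{proposition}\label{prop.criteria}
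Conditions $(G2)$ and $(G3)$ follow from $(G1)$ if $Z$ is finite. They also hold in Example \ref{ex.smooth}.
\end{proposition}

\begin{proof}
Suppose that $Z$ is finite and that $J_k$ are orbit segments of diameter $\geq \epsilon$ on which the oscillation of $h$ tends to zero. A subsequence has a Hausdorff limit, which is connected and infinite. The limit therefore contains a nonfixed point $y = \lim y_k$, with $y_k \in J_k$. Choose $T>0$ so that all segments $[-T,T]\cdot x$ have diameter $<\epsilon$. The numbers $h((\pm T)\cdot y_k) - h(y_k)$ have nonzero limits. Hence $J_k \subseteq [-T,T]\cdot y_k$ for large $k$, a contradiction.

In Example \ref{ex.smooth}, the \L ojasiewicz inequality $|\nabla h| \geq K |h - h(z)|^{\nu}$, with $K>0$ and $0<\nu<1$, holds near each critical point $z$. This gives $(G2)$. By compactness, we may adjust the constants so that $|\nabla h| \geq K\rho(h)^\nu$ on all of $M$, where $\rho$ is the distance to the set of critical values. An orbit segment from level $a$ to level $b$ then has length at most $K^{-1}\int_a^b \rho^{-\nu}$. Since $\rho^{-\nu}$ is locally integrable, $(G3)$ follows.
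\end{proof}

\subsection{Example: The Simplex}

A {\it morphism} of gradient spaces with the same value of $n$ is a continuous equivariant map $f: X \to X'$ with $f^{-1}(Z'_i) = Z_i$ for all $i$. A morphism preserves $\ell_\pm$, so $X^\pm = X \times_{X'} X'^{\pm}$.

\begin{example}\label{ex.simplex}
Let $\Delta^n = \{ \infty \geq \tau_1 \geq \cdots \geq \tau_n \geq -\infty \}$, with $\RR$ acting by simultaneous translation and $h = \sum_k \arctan \tau_k$. This is a gradient space. Its $i$th fixed point has $\tau_k = \infty$ for $k \leq i$ and $\tau_k = -\infty$ for $k>i$. For $i<j$ we have
$$ W(i,j) \cong \{ \infty > \tau_{i+1} \geq \cdots \geq \tau_j > -\infty \} \cong \RR \times [0,\infty)^{j-i-1}. $$
\end{example}

\begin{construction}[Crossing Times]\label{con.tau}
For $x \in X$ and $1 \leq k \leq n$, let
$$ \tau_k(x) = \sup \{ t : h((-t)\cdot x) > b_k \} \in [-\infty,\infty] $$
be the time since the orbit of $x$ crossed the level $b_k$. The conditions $\tau_k(x)>t$ and $\tau_k(x)<t$ say that $h((-t)\cdot x)$ is greater or less than $b_k$, so $\tau_k$ is continuous. An orbit confined between two consecutive levels $b_k$ is constant. We therefore obtain a morphism $\tau: X \to \Delta^n$.
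\end{construction}

\subsection{Broken Trajectories}\label{sec.traj}

\begin{definition}
A {\it trajectory} is a continuous path $\gamma: [c_i,c_j] \to X$, for some $i<j$, such that $h(\gamma(a)) = a$ and the image of $\gamma$ is $\RR$-invariant. It is {\it broken} if it contains a fixed point other than its ends. We let $\traj$ be the space of trajectories: the disjoint union over $i<j$, with the uniform topology on each piece. We write $\traj(p,q)$ for the trajectories from $p$ to $q$, and $\star$ for concatenation.
\end{definition}

\begin{proposition}\label{prop.compact}
The space $\traj$ is compact and carries a family of broken lines. It therefore admits a map $\pi: \traj \to \broken$.
\end{proposition}

\begin{proof}
Over each interval $[c_{m-1},c_m]$, a trajectory lies in the closure of a single orbit. Trajectories are therefore equicontinuous by $(G3)$. Invariance is the closed condition $t\cdot\gamma(a) = \gamma(h(t\cdot \gamma(a)))$, so compactness follows from the Arzel\`a--Ascoli theorem.

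Let $\RR$ act on pairs $(\gamma,a)$ by $t\cdot(\gamma,a) = (\gamma, h(t\cdot\gamma(a)))$. The coordinate $a$ is a directed trivialization, and the fixed locus is closed in $\traj \times \{c_0,\ldots,c_n\}$. These are the requirements of \cite[Definition 2.1.3]{LT}.
\end{proof}

We will describe $\pi$ by means of a single auxiliary space.

\begin{notation}
Let $D \subseteq X \times [0,\infty] \times X$ be the set of triples $(x,t,y)$ such that either $t<\infty$ and $y = t\cdot x$, or $t = \infty$ and $e_+(x) = e_-(y)$.
\end{notation}

\begin{lemma}\label{lem.D}
The space $D$ is closed in the open set $O = \{ (x,t,y) : \ell_-(y) \leq \ell_+(x) \}$, and is therefore locally compact. Its fiber over $t = \infty$ is homeomorphic to $X^+ \times_Z X^-$. A morphism $X \to X'$ induces a proper map $D \to D'$.
\end{lemma}

\begin{proof}
The set $O$ contains $D$, and is open by semicontinuity. Suppose that points $(x_k,t_k,y_k)$ of $D$ converge to $(x,t,y) \in O$. Only the case $t=\infty$ needs an argument. Fix $T>0$. For large $k$, the points $T\cdot x_k$ and $(-T)\cdot y_k$ lie in this order on one orbit, or on two orbits which abut at a fixed point. Hence $h(T\cdot x) \leq h((-T)\cdot y)$. Moreover, if the difference is less than the $\delta$ of $(G3)$, then $d(T\cdot x, (-T)\cdot y) \leq 2\epsilon$. Now let $T \to \infty$. The first inequality gives $\ell_+(x) \leq \ell_-(y)$, so the two are equal. The second then gives $e_+(x) = e_-(y)$.

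On the fiber over $\infty$, the function $\ell_+(x) = \ell_-(y)$ is both upper and lower semicontinuous, hence locally constant. This proves the second assertion. The third holds because $O$ is the inverse image of $O'$ under a map of compact spaces.
\end{proof}

\begin{construction}[Marked Trajectories]
Let $I = \{1 < \cdots < k\}$. We let
$$ M_I \subseteq D \times_X \cdots \times_X D \times_X X^+ $$
be the space of tuples $(x_1,t_1,x_2,\ldots,t_{k-1},x_k)$ with $(x_a,t_a,x_{a+1}) \in D$ and $x_k \in X^+$, subject to the open condition that $x_a \notin Z$ for $a \geq 2$. Using the map $x_1: M_I \to X$, we set
$$ Y_I = (X^- \setminus Z) \times_X M_I. $$
Both spaces are locally compact. For $k=1$, we have $M_I = X^+$ and $Y_I = W$.
\end{construction}

Recall from \cite[Theorem 3.1.6]{LT} that the chart $\broken^I$, which classifies broken lines with an $I$-section, is identified with $(-\infty,\infty]^{k-1}$ by the translation distances between consecutive marked points. Let $Q_I \subseteq \broken^I$ be the cube $[0,\infty]^{k-1}$.

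\begin{proposition}\label{prop.charts}
There is a canonical homeomorphism $\traj \times_{\broken} Q_I \cong Y_I$.
\end{proposition}

\begin{proof}
A point of the left side is a trajectory together with a nondecreasing sequence $x_1,\ldots,x_k$ of nonfixed points which meets each of its nonconstant orbits. Recording these points and their translation distances gives a continuous bijection to $Y_I$. Consider a convergent sequence in $Y_I$. Any limit point of the corresponding trajectories has the expected initial and final levels, and contains the orbit closures of the limiting marked points. It is therefore the union of these closures. Since $\traj$ is compact, the inverse map is continuous.
\end{proof}

\section{The Algebra of Trajectories}

In this section we construct the algebra $A$ and prove Theorem \ref{thm.A}. All coherences come from a strictly commutative diagram of the spaces $Y_I$ and $M_I$.

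\subsection{Digression: Sheaves and Spans}

We use the operations $f^\ast, f_\ast, f_!, f^!$ and the base change theorem for $\cC$-valued sheaves on locally compact Hausdorff spaces \cite{volpe}. For $C \in \cC$, we write $\omega_Y(C)$ for the $!$-pullback of $C$ along the map from $Y$ to a point.

\begin{notation}
Let $\Span$ be the following bicategory. Its objects are locally compact Hausdorff spaces. Its morphisms are spans $B \xleftarrow{u} Y \xrightarrow{v} B'$, composed by fiber product. A $2$-morphism from $Y$ to $Y'$ is an open subset $U \subseteq Y'$ together with a proper map $U \to Y$ over $B \times B'$.

There is a functor of $(\infty,2)$-categories from $\Span$ to $\infty$-categories which carries $B$ to $\Shv(B)$ and $Y$ to
$$ [Y] = v_! u^\ast. $$
It carries a $2$-morphism to pullback along $U \to Y$ followed by extension by zero. This is \cite[Theorem A]{CLL}, applied to open embeddings and proper maps; its hypotheses are open and proper base change, and the compatibility of extension by zero with proper direct image.
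\end{notation}

We will use the following standard facts (see \cite{volpe} and \cite[\S A.2]{HA}):
\begin{itemize}
\item[$(S1)$] If $Y' \subseteq Y$ is closed, then $[Y \setminus Y'] \to [Y] \to [Y']$ is a fiber sequence.
\item[$(S2)$] If $Y$ deformation retracts over $B$ onto a section of $f: Y \to B$, then $f^\ast$ is fully faithful.
\item[$(S3)$] If $Y$ is contractible, then $\omega_Y: \cC \to \Shv(Y)$ is fully faithful.
\item[$(S4)$] For the projection $f: B \times \RR^d \to B$, we have $f^! \simeq \Sigma^d f^\ast$.
\end{itemize}
Here $(S2)$ and $(S3)$ are the homotopy invariance of sheaf cohomology and homology.

\begin{definition}
Let $\mu: \RR \times B \to B$ be an action. A sheaf $\sF$ on $B$ is {\it invariant} if $\mu^\ast \sF$ is pulled back along the projection $\pr: \RR \times B \to B$. In that case $\mu^\ast\sF \simeq \pr^\ast \sF$. We write $\Shv^{\RR}(B)$ for the full subcategory of invariant sheaves.
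\end{definition}

This subcategory is stable by $(S2)$. For equivariant $f$, it is preserved by $f^\ast$ and, by base change, by $f_!$. The following observation supplies every vanishing statement that we need.

\begin{lemma}\label{lem.ray}
Let $B \xleftarrow{u} Y_0 \times [0,\infty) \xrightarrow{v} B'$ be a span with $u(y,t) = (-t)\cdot u(y,0)$ and $v(y,t) = v(y,0)$. Then $v_!u^\ast \sF = 0$ for every invariant sheaf $\sF$.
\end{lemma}

\begin{proof}
Let $f$ be the projection to $Y_0$. By invariance, $u^\ast\sF \simeq f^\ast \sG$ for some $\sG$. Compactify $[0,\infty)$ to $[0,\infty]$. By $(S1)$ and $(S2)$, the sheaf $f_!f^\ast\sG$ is the fiber of the identity of $\sG$, so it vanishes. Since $v$ factors through $f$, the lemma follows.
\end{proof}

\subsection{Hyperbolic Localization}

\begin{construction}
Regard $X^-$ as a span from $Z$ to $X$, and $X^+$ as a span from $X$ to $Z$. We obtain functors
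$$ E = \iota_{-!}e_-^\ast: \Shv(Z) \to \Shv^\RR(X), \qquad H = e_{+!}\iota_+^\ast: \Shv^\RR(X) \to \Shv(Z). $$
We have $HE = [Z \amalg W] = \id \oplus A$, where $A = [W]$. Let $\eta: \id \to HE$ be the inclusion of the first summand.

Regard $D$ as a span from $X$ to $X$, with legs $x$ and $y$. By Lemma \ref{lem.D}, restriction to $t=\infty$ and to $t=0$ gives maps
$$ EH \leftarrow [D] \rightarrow \id. $$
The first is an equivalence on invariant sheaves, by Lemma \ref{lem.ray} applied to the open set $\{t<\infty\}$. Inverting it gives $\varepsilon: EH \to \id$.
\end{construction}

\begin{proposition}\label{prop.adjunction}
The maps $\eta$ and $\varepsilon$ exhibit $E$ as left adjoint to $H$.
\end{proposition}

\begin{proof}
We check the triangle identities. The functor $H \circ [D]$ is given by the span $P = D \times_X X^+$. Write $P_0$ and $P_\infty$ for its fibers over $t=0$ and $t=\infty$, so that $[P_0] = H$ and $[P_\infty] = HEH$. On $P$, the function $\ell_+(y)$ is locally constant and $\ell_+(x) \leq \ell_+(y)$. The subset $N$ on which equality holds is therefore open. By Lemma \ref{lem.extend}, the map $(x,t) \mapsto (x,t,t\cdot x)$ is a homeomorphism $X^+ \times [0,\infty] \cong N$. Both legs of the span $N$ factor through the proper projection $N \to X^+$, so this projection is a $2$-morphism $\sigma: H \to [P]$.

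Since $N \cap P_0 = P_0$, the restriction of $\sigma$ to $P_0$ is the identity. The set $N \cap P_\infty$ is the summand of $P_\infty$ on which $y \in Z$, so the restriction of $\sigma$ to $P_\infty$ is $\eta H$. Thus $H\varepsilon \circ \eta H \simeq \id$.

The identity $\varepsilon E \circ E\eta \simeq \id$ is proved in the same way. One uses the open subset $\{\ell_-(y) = \ell_-(x)\}$ of $X^- \times_X D$, which is identified with $X^- \times [0,\infty]$ by $(y,t) \mapsto ((-t)\cdot y,t,y)$.
\end{proof}

The sheaf $H\sF$ can be described without reference to the flow:

\begin{proposition}[Vanishing Cycles]\label{prop.vanishing}
Let $\sF$ be invariant, let $k$ be the inclusion of $\{h<c_j\}$ into $X$, and put $\Phi = \fib(\sF \to k_\ast k^\ast \sF)$. Then $H\sF|_{Z_j} \simeq \Phi|_{Z_j}$.
\end{proposition}

\begin{proof}
For $j=0$, both sides are $\sF|_{Z_0}$. Otherwise, put $N = h^{-1}[b_j,c_j]$ and $L = h^{-1}(b_j)$. Let $\rho: N \to h^{-1}(c_j)$ carry $x$ to the point of level $c_j$ on its orbit closure. By $(G3)$, it is a uniform limit of maps which flow up to a level below $c_j$, so it is continuous. On $N \cap \{h<c_j\} \cong L \times [b_j,c_j)$, both $\rho$ and $\sF$ are pulled back from $L$. Since $\Phi|_N$ is supported on $h^{-1}(c_j)$, properties $(S2)$ and $(S1)$ give
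$$ \Phi|_{h^{-1}(c_j)} \simeq \rho_\ast(\Phi|_N) \simeq \fib\big( \rho_\ast (\sF|_N) \to (\rho|_L)_\ast (\sF|_L) \big) \simeq (\rho|_{N \setminus L})_! (\sF|_{N \setminus L}). $$
By base change, $\Phi|_{Z_j}$ is obtained by integrating $\sF$ over $X_j^+ \cap \{h>b_j\}$. The rest of $X_j^+$ contributes zero by Lemma \ref{lem.ray}.
\end{proof}

\subsection{The Algebra and Its Action}

Recall the twisted arrow category $\Tw(\Lin)$ of \cite[\S 5.2]{LT}. Its objects are pairs $(I,\simeq)$, where $I$ is a nonempty finite linear order and $\simeq$ is a convex equivalence relation. A morphism is a monotone surjection $f$ such that $f(a) \simeq f(a')$ implies $a \simeq a'$. Concatenation makes $\Tw(\Lin)$ a nonunital monoidal category. Write $I^\sharp$ for $I$ with a single equivalence class.

\begin{proposition}[{\cite[Proposition 5.2.10]{LT}}]\label{prop.LT}
Nonunital algebras in a monoidal $\infty$-category $\cE$ are naturally equivalent to nonunital monoidal functors $F: \Tw(\Lin) \to \cE$ which invert all the maps $I^\sharp \to (I,\simeq)$. The algebra attached to $F$ is $R = F(\{1\})$, with multiplication $R \otimes R \xleftarrow{\sim} F(\{1,2\}^\sharp) \to R$.
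\end{proposition}

\begin{construction}\label{con.diagram}
Put $\hX = Z \amalg X$. Regard $Y_I$ as a span from $Z$ to $Z$ with legs $e_-(x_1)$ and $e_+(x_k)$. Regard $M_I$ as a span from $X$ to $Z$ with legs $x_1$ and $e_+(x_k)$. Then $Y_I \amalg M_I$ is a span from $\hX$ to itself. Let
$$ \hY(I,\simeq) = Y(I,\simeq) \amalg M(I,\simeq) $$
be the closed subset on which $t_a = \infty$ whenever $a \not\simeq a+1$.

Let $f: (I,\simeq) \to (J,\simeq)$ be a morphism. From a point of $\hY(J,\simeq)$, form the tuple $(x_{f(a)})_{a \in I}$, inserting the time $0$ between repeated entries. The result lies in $\hY(I,\simeq)$ unless $x_1$ is a fixed point and is repeated. We obtain a closed embedding of an open subset of $\hY(J,\simeq)$ into $\hY(I,\simeq)$, that is, a $2$-morphism from $\hY(I,\simeq)$ to $\hY(J,\simeq)$. These are compatible with composition.

By the second assertion of Lemma \ref{lem.D}, juxtaposing tuples with the time $\infty$ between them gives homeomorphisms
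$$ \hY(I,\simeq) \times_{\hX} \hY(J,\simeq) = \hY(I,\simeq) \times_Z Y(J,\simeq) \cong \hY((I,\simeq) \star (J,\simeq)), $$
which are natural and associative. Thus $\hY$ is a nonunital monoidal functor from $\Tw(\Lin)$ to the ordinary monoidal category $\End_{\Span}(\hX)$. (Functors compose from right to left, so we tacitly reverse linear orders here.)
\end{construction}

Each functor $[\hY(I,\simeq)]$ takes values in $\Shv(Z)$. It therefore preserves the subcategory $\Shv^\RR(\hX) = \Shv(Z) \times \Shv^\RR(X)$.

\begin{lemma}\label{lem.invert}
The map $[\hY(I^\sharp)] \to [\hY(I,\simeq)]$ is an equivalence on $\Shv^\RR(\hX)$.
\end{lemma}

\begin{proof}
It suffices to cut one equivalence class at a time, say between $a$ and $a+1$. This removes the open set $\{t_a<\infty\}$. Given a tuple with $t_a = 0$ and a number $t \geq 0$, translate $x_1,\ldots,x_a$ by $-t$ and replace $t_a$ by $t$. This identifies the open set with $\{t_a = 0\} \times [0,\infty)$, and Lemma \ref{lem.ray} applies.
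\end{proof}

\begin{construction}[The Algebra of Trajectories]\label{con.algebra}
Proposition \ref{prop.LT} and Lemma \ref{lem.invert} give a nonunital algebra $\hA$ in exact endofunctors of $\Shv^\RR(\hX)$, with
$$ \hA(V,\sF) = (AV \oplus H\sF, 0). $$
Restricting to $\Shv(Z)$, we obtain an algebra structure on $A$, which involves only the spaces $Y_I$. By a module over a nonunital algebra we mean a module over its unitalization. Thus the free $A$-module on $V$ is $V \oplus AV$.

The algebra $\hA$ is a left module over itself, so $\hA(0,\sF) = (H\sF,0)$ is an $\hA$-module. It lies in $\Shv(Z)$, and is therefore an $A$-module. This defines a lift of $H$ to an exact functor
$$ \wH: \Shv^\RR(X) \to \Mod_A(\Shv(Z)). $$
\end{construction}

\begin{remark}
Suppose that $Z$ is finite and $\cC = \Sp$. By Proposition \ref{prop.charts} and base change, $[Y_I]$ is the matrix of sections of $\pi_!\Sph$ over the cube $Q_I \subseteq \broken^I$. The $[Y(I,\simeq)]$ are its sections over faces of this cube. So Construction \ref{con.algebra} is the recipe of \cite[\S 5.3]{LT} for the sheaf $\pi_!\Sph$, with each chart cut down to a cube.
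\end{remark}

\begin{lemma}\label{lem.action}
The action $AH\sF \to H\sF$ is the restriction of $H\varepsilon: HEH\sF \to H\sF$ to the summand $AH\sF$.
\end{lemma}

\begin{proof}
The map $H\varepsilon$ is the zigzag $[P_\infty] \leftarrow [P] \to [P_0]$, where $P = D \times_X X^+$. The action is the zigzag $AH \leftarrow [M_{\{1,2\}}] \to H$. Now $M_{\{1,2\}}$ is the open subset $\{y \notin Z\}$ of $P$. Extension by zero maps the second zigzag to the first, by the inclusion $AH \to HEH$ on the left and by the identity on the right.
\end{proof}

\subsection{Classification of Cycles}

A sheaf $\sF$ on $X$ is constructible if $\iota_-^\ast\sF$ lies in the image of $e_-^\ast$. The functor $e_-^\ast$ is fully faithful by Lemma \ref{lem.extend} and $(S2)$, so $\Shv^c(X)$ is a stable subcategory. It contains every $EV$. Conversely, the open sets $U_i = \{\ell_- \leq i\}$ give every constructible sheaf a finite filtration with layers of the form $EV$. In particular, constructible sheaves are invariant. The following statement refines Theorem \ref{thm.A}:

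\begin{theorem}\label{thm.classification}
If $\sG$ is constructible and $\sF$ is invariant, then
$$ \Map(\sG,\sF) \to \Map_A(\wH\sG,\wH\sF) $$
is an equivalence. Every $A$-module has the form $\wH\sG$ with $\sG$ constructible.
\end{theorem}

\begin{proof}
We claim that $\eta: V \to HEV$ exhibits $\wH EV$ as the free module on $V$. The induced map $V \oplus AV \to HEV = V \oplus AV$ is the inclusion on the first summand. By Lemma \ref{lem.action}, on the second it is the restriction of $H\varepsilon E \circ HE\eta$. This composite is the identity, by Proposition \ref{prop.adjunction}. The claim follows.

For $\sG = EV$, the map in the theorem is therefore the adjunction equivalence $\Map(EV,\sF) \simeq \Map(V,H\sF)$. The sheaves $EV$ are closed under shifts and generate $\Shv^c(X)$ under extensions, so the first assertion holds for all $\sG$.

It follows that the image of $\Shv^c(X)$ is a stable subcategory which contains the free modules. Let $V$ be a module which vanishes on $Z_0,\ldots,Z_{i-1}$. Since $A$ strictly raises levels, the map from the free module on $V|_{Z_i}$ to $V$ has a cofiber which vanishes on $Z_0,\ldots,Z_i$. By descending induction on $i$, the module $V$ lies in the image.
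\end{proof}

\section{Maurer--Cartan Elements}

We now prove Theorem \ref{thm.B}. The relevant deformation theory turns out to be the case $X = \Delta^n$ of Theorem \ref{thm.classification}. We then transport cycles along the morphism $\tau: X \to \Delta^n$.

\subsection{Towers}\label{sec.towers}

Let $\mathfrak{d}$ be the algebra of trajectories of $\Delta^n$, which acts on $\cC^{n+1}$. By Example \ref{ex.simplex}, its entries are $\mathfrak{d}(i,i+1) = \Sigma^{-1}$, and all other entries vanish.

\begin{definition}
A {\it Maurer--Cartan element} on objects $V_0,\ldots,V_n \in \cC$ is a $\mathfrak{d}$-module structure on $(V_0,\ldots,V_n)$.
\end{definition}

\begin{remark}
Such a structure consists of maps $\Sigma^{-1}V_i \to V_{i+1}$ with coherent nullhomotopies of their composites. For chain complexes over a field, the cobar resolution of $\mathfrak{d}$ expresses it as a strictly triangular matrix $a$ of maps $V_i \to V_j$ satisfying $da + a^2 = 0$. The relation between such structures and filtered objects is well known \cite{CJS, ariotta}. We derive the form that we need in Proposition \ref{prop.simplex}.
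\end{remark}

For an invariant sheaf $\sF$ on a gradient space $X$, define $\Tow(\sF) \in \Fun([n]^{\op},\cC)$ by taking sections over the closed sets $X_{\leq j} = \{\ell_+ \leq j\}$. By $(S1)$, the $j$th layer of this tower is
$$ \fib\big( \Gamma(X_{\leq j},\sF) \to \Gamma(X_{\leq j-1},\sF) \big) \simeq \Gamma_c(X_j^+,\sF) \simeq \Gamma(Z_j,H\sF). $$

\begin{lemma}\label{lem.sublevel}
If $\sF$ is invariant, then the restriction maps
$$ \Gamma(U_j,\sF) \to \Gamma(\{h \leq b_{j+1}\},\sF) \to \Gamma(X_{\leq j},\sF) $$
are equivalences.
\end{lemma}

\begin{proof}
We may assume $j<n$. The three sets are then $\{\tau_{j+1}<\infty\}$, $\{\tau_{j+1} \leq 0\}$ and $\{\tau_{j+1} = -\infty\}$. For real $T$, the flow identifies $\{-\infty<\tau_{j+1} \leq T\}$ with $\{\tau_{j+1} = T\} \times [0,\infty)$. By Lemma \ref{lem.ray}, restriction from $\{\tau_{j+1} \leq T\}$ to $X_{\leq j}$ is an equivalence. Take $T=0$, and also the limit as $T \to \infty$.
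\end{proof}

\begin{proposition}\label{prop.simplex}
The functor $\Tow: \Shv^c(\Delta^n) \to \Fun([n]^{\op},\cC)$ is an equivalence.
\end{proposition}

\begin{proof}
For $C \in \cC$, let $C_j$ be the extension by zero of the constant sheaf $C$ on $U_j$. These objects generate $\Shv^c(\Delta^n)$ as a stable subcategory. The set $\Delta^n_{\leq k}$ is the face spanned by the vertices $0,\ldots,k$. It lies in $U_j$ if $k \leq j$. If $k>j$, the complement of $U_j$ in it is a nonempty face. Thus $\Tow(C_j)$ is constant with value $C$ for $k \leq j$, and vanishes for $k>j$. These towers generate $\Fun([n]^{\op},\cC)$ as a stable subcategory, and they satisfy
$$ \Map(\Tow(C_j),\Tow(\sF)) \simeq \Map(C,\Gamma(\Delta^n_{\leq j},\sF)). $$
On the other hand, $\Map(C_j,\sF) \simeq \Map(C,\Gamma(U_j,\sF))$. The map between these spaces is restriction, which is an equivalence by Lemma \ref{lem.sublevel}. Hence $\Tow$ is fully faithful and essentially surjective.
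\end{proof}

\begin{definition}
The {\it solution} functor is the composite equivalence
$$ \Sol: \Mod_{\mathfrak{d}}(\cC^{n+1}) \xrightarrow{\wH^{-1}} \Shv^c(\Delta^n) \xrightarrow{\Tow} \Fun([n]^{\op},\cC). $$
\end{definition}

\begin{lemma}\label{lem.sol}
For every invariant sheaf $\sF$ on $\Delta^n$, there is a natural equivalence $\Sol(\wH\sF) \simeq \Tow(\sF)$.
\end{lemma}

\begin{proof}
Let $\sG$ be the constructible sheaf with $\wH\sG \simeq \wH\sF$. By Theorem \ref{thm.classification}, this equivalence comes from a natural map $\sG \to \sF$. The induced map of towers is an equivalence on each layer.
\end{proof}

\subsection{Functoriality}

A morphism $G$ of an $(\infty,2)$-category is an object of the lax arrow $(\infty,2)$-category \cite{haugseng}. Its endomorphisms there form a monoidal $\infty$-category $\End(G)$, whose objects are triples $(T,T',\varphi: T'G \to GT)$. A functor of $(\infty,2)$-categories induces monoidal functors between these.

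\begin{lemma}\label{lem.lax}
Let $G: \cE \to \cE'$ be an exact functor of stable $\infty$-categories, and let $(T,T',\varphi)$ be a nonunital algebra in $\End(G)$, with $T$ and $T'$ exact. Then $G$ lifts to a functor $\Mod_T(\cE) \to \Mod_{T'}(\cE')$, and $\varphi: T'GV \to GTV$ is naturally a map of $T'$-modules for $V \in \cE$.
\end{lemma}

\begin{proof}
Let $\cK$ be the $\infty$-category of triples $(V,V',V' \to GV)$. These are the lax morphisms from the identity functor of a point to $G$. So $\End(G)$ acts on $\cK$, compatibly with the projections to $\cE$ and $\cE'$. The projection to $\cE$ has the right adjoint $V \mapsto (V,GV,\id)$. A linear functor with a right adjoint induces an adjunction on modules, given by the same functors on underlying objects \cite[\S 7.3.2]{HA}. Composing this right adjoint with the projection to $\Mod_{T'}(\cE')$ gives the desired lift. Applying the algebra to $(V,GV,\id)$ gives the module $(TV,T'GV,\varphi)$. The unit of the adjunction at this module projects to $\varphi$.
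\end{proof}

\begin{construction}
Let $f: X \to X'$ be a morphism of gradient spaces, and let $g$ be the span $\hX \xleftarrow{\id} \hX \to \hX'$. By Lemma \ref{lem.D}, applying $f$ to marked points gives proper maps
$$ \hY(I,\simeq) \to \hX \times_{\hX'} \hY'(I,\simeq). $$
These are $2$-morphisms $\hY'(I,\simeq) \circ g \to g \circ \hY(I,\simeq)$. They commute with repetition and juxtaposition of entries, so they define a nonunital monoidal functor from $\Tw(\Lin)$ to the ordinary monoidal category $\End(g)$. Pass to invariant sheaves. Equivalences in $\End(f_\ast)$ are detected on the components $T$ and $T'$, so Lemma \ref{lem.invert} and Proposition \ref{prop.LT} give an algebra $(\hA,\hA',\varphi)$. Applying Lemma \ref{lem.lax} and restricting to modules supported on $Z$, we obtain a functor
$$ f_\sharp: \Mod_A(\Shv(Z)) \to \Mod_{A'}(\Shv(Z')) $$
which lifts direct image along $Z \to Z'$. It depends only on the maps $Y_I \to Y'_I$ over $Z \to Z'$.
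\end{construction}

\begin{proposition}\label{prop.functorial}
For invariant $\sF$, there is a natural equivalence $\wH' f_\ast \sF \simeq f_\sharp \wH \sF$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.lax}, the value of $\varphi$ on $(0,\sF)$ is a map of modules $\wH' f_\ast\sF \to f_\sharp\wH\sF$. Its underlying map is induced by $X^+ \to X \times_{X'} X'^{+}$, which is a homeomorphism.
\end{proof}

\subsection{The Proof of Theorem \ref{thm.B}}

\begin{definition}
The {\it Maurer--Cartan element} of a cycle $V$ is $\MC(V) = \tau_\sharp V$, where $\tau$ is the morphism of Construction \ref{con.tau}.
\end{definition}

Besides $V$, this construction uses only the marked trajectories and the times at which they cross the levels $b_k$. If each $Z_j$ is a point, it is restriction of scalars along a map of algebras $\mathfrak{d} \to A$.

\begin{theorem}\label{thm.reconstruction}
For every invariant sheaf $\sF$ on a gradient space $X$, there is a natural equivalence of towers
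$$ \Sol(\MC(\wH\sF)) \simeq \big\{ \Gamma(\{h \leq b_{j+1}\},\sF) \big\}_{0 \leq j \leq n}. $$
\end{theorem}

\begin{proof}
By Proposition \ref{prop.functorial} and Lemma \ref{lem.sol}, the left side is $\Tow(\tau_\ast\sF)$. Since $\tau$ is proper and preserves $\ell_+$, this is $\Tow(\sF)$. Now apply Lemma \ref{lem.sublevel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Only the last assertion remains. The sets $\{h \leq b_j\} \subseteq M$ are compact manifolds with boundary, and the sections of $\Sph$ over such a manifold $K$ form the dual of $\Sigma^\infty_+K$.
\end{proof}

\begin{remark}[Morse Decompositions]
Consider any flow on a compact metric space with a Morse decomposition, and choose a Lyapunov function \cite{conley}. Collapsing each Morse set to a point gives a gradient space, by Proposition \ref{prop.criteria}. The direct image of an invariant sheaf is invariant, so Theorem \ref{thm.reconstruction} applies to it. This covers every smooth function with finitely many critical values on a closed manifold.
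\end{remark}

\section{Fundamental Cycles}

In this section we prove Theorem \ref{thm.C}. The main geometric point is that, near a fixed point, a regular gradient space is the product of its stable and unstable sets. A fundamental cycle corresponds to a sheaf which is dualizing along the first factor and constant along the second.

\subsection{The Class of a Cycle}

Let $\sF$ be invariant and put $V = \wH\sF$. Write $k_\pm: W \to X^\pm$ for the inclusions. There are three natural maps
$$ \mathrm{th}: e_-^\ast V \to \iota_-^!\sF, \qquad \mathrm{ex}: k_-^\ast\iota_-^!\sF \to k_+^!\iota_+^\ast\sF, \qquad \mathrm{tr}: \iota_+^\ast\sF \to e_+^!V. $$
The {\it Thom map} $\mathrm{th}$ is adjoint to $\varepsilon$. The {\it exchange map} $\mathrm{ex}$ is the mate of base change for $X^- \times_X X^+$, restricted to $W$. The {\it trace} $\mathrm{tr}$ is the unit of the adjunction between $e_{+!}$ and $e_+^!$. By Proposition \ref{prop.adjunction}, the Thom map induces an equivalence $V \simeq e_{-\ast}\iota_-^!\sF$. It is therefore an equivalence whenever $\iota_-^!\sF$ is pulled back from $Z$.

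\begin{lemma}\label{lem.kappa}
We have $\kappa_V = k_+^!(\mathrm{tr}) \circ \mathrm{ex} \circ k_-^\ast(\mathrm{th})$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.action}, the action is $e_{+!}(m)$, where $m$ is the composite
$$ k_{+!}k_-^\ast e_-^\ast V \to \iota_+^\ast EV \xrightarrow{\varepsilon} \iota_+^\ast\sF. $$
The transpose of $e_{+!}(m)$ is $\mathrm{tr} \circ m$. The transpose of $m$ along $k_{+!}$ is $\mathrm{ex} \circ k_-^\ast(\mathrm{th})$, by the definition of a mate.
\end{proof}

\begin{example}[Virtual Classes]\label{ex.virtual}
Let $h$ be a Morse function on $M$, with any metric, and let $\sF = \Sph$. The stable and unstable sets are embedded open cells, and $V_p \simeq \Sph^{-\operatorname{ind}(p)}$. Both $\mathrm{th}$ and $\mathrm{tr}$ are equivalences: the first is a Thom class for $X_p^-$, and the second is Poincar\'e duality on $X_q^+$. Thus $\kappa_V$ is obtained by restricting the Thom class of $X_p^-$ to $X_q^+$ and dualizing. This is the localized intersection product, a Borel--Moore class of degree $\operatorname{ind}(q) - \operatorname{ind}(p)$ on the possibly singular space $W(p,q)$.
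\end{example}

For the rest of the paper, $X$ is regular. We allow the components of $\traj(p,q)$ to have different dimensions. By Proposition \ref{prop.charts}, for $p \neq q$ the space $W(p,q)$ is an $\RR$-torsor over the interior of $\traj(p,q)$. Every $W(p,q)$ is therefore a topological manifold.

\begin{definition}\label{def.fund}
A sheaf $\sF$ on an open set $U \subseteq X$ is {\it fundamental} if, for every $p \in Z$:
\begin{itemize}
\item[$(F1)$] The restriction of $\sF$ to $U \cap X_p^-$ is locally constant.
\item[$(F2)$] The restriction of $\sF$ to $U \cap X_p^+$ is locally of the form $\omega(C)$, with $C \in \cC$.
\end{itemize}
We write $\Fund(U) \subseteq \Shv(U)$ for the full subcategory of fundamental sheaves. Both conditions are local, so $\Fund$ is a sheaf of $\infty$-categories on $X$.
\end{definition}

\begin{theorem}\label{thm.fund}
Let $X$ be a regular gradient space.
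\begin{itemize}
\item[$(a)$] The sheaf $\Fund$ is locally constant, with stalks equivalent to $\cC$.
\item[$(b)$] The functor $\wH$ restricts to an equivalence from $\Fund(X)$ to the $\infty$-category of fundamental cycles.
\end{itemize}
\end{theorem}

The proof will be given in \S \ref{sec.proof}, after two geometric preliminaries.

\subsection{Collars}

For smooth manifolds with corners, the next lemma is due to Qin \cite{qin}. We deduce it from the topological hypothesis by comparing $\traj$ with its Boardman--Vogt resolution, as Salvatore \cite{salvatore} does for the Fulton--MacPherson operad.

\begin{lemma}\label{lem.collar}
There are open embeddings
$$ g: \traj(p,q) \times \traj(q,r) \times [0,1) \to \traj(p,r) $$
with the following properties:
\begin{itemize}
\item[$(i)$] We have $g(\alpha,\beta,0) = \alpha \star \beta$.
\item[$(ii)$] We have $g(\alpha' \star \alpha,\beta,\lambda) = \alpha' \star g(\alpha,\beta,\lambda)$ and $g(\alpha,\beta \star \beta',\lambda) = g(\alpha,\beta,\lambda) \star \beta'$.
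\item[$(iii)$] If $\alpha$ and $\beta$ are unbroken and $\lambda>0$, then $g(\alpha,\beta,\lambda)$ is unbroken.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T(p,r) \subseteq \traj(p,r) \times [0,1]^Z$ be the compact space of pairs $(\gamma,w)$ such that the weight $w(z)$ vanishes unless $\gamma$ is broken at $z$. Compose such pairs by concatenating them and giving the new break the weight $1$. The composites form the subspace $\partial T(p,r)$ on which some weight equals $1$. Every element factors uniquely into elements whose weights are all less than $1$.

We construct maps $\phi_s: T(p,r) \to \traj(p,r)$, continuous in $s \in [0,1]$ and compatible with composition. The map $\phi_0$ will forget the weights. For $s>0$, the map $\phi_s$ will be a homeomorphism carrying $\partial T(p,r)$ onto $\partial\traj(p,r)$. We use induction on the number of critical values between $h(p)$ and $h(r)$.

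Write $K = \traj(p,r)$. Compatibility with composition determines $\phi_s$ on $\partial T(p,r)$. For $s>0$, it is a bijection onto $\partial K$, by unique factorization on both sides. Let $K_s = K \cup (\partial K \times [0,s])$ be obtained by attaching an external collar. The boundary of a compact topological manifold has a collar \cite{brown}. Compressing it gives a continuous family of homeomorphisms $\psi_s: K_s \to K$ with $\psi_0 = \id$ and $\psi_s(\gamma,s) = \gamma$ for $\gamma \in \partial K$. Define
$$ \phi_s(\gamma,0) = \psi_s(\gamma), \qquad \phi_s(\gamma,uw) = \psi_s(\phi_{su}(\gamma,w),su), $$
where in the second formula $(\gamma,w) \in \partial T(p,r)$ and $0 \leq u \leq 1$. The formulas agree at $u=0$, and they extend the given map at $u=1$. They are continuous because $T(p,r)$ is a quotient of the compact space $K \amalg (\partial T(p,r) \times [0,1])$. For $s=0$ they forget the weights. For $s>0$ they define a bijection, hence a homeomorphism. This completes the induction.

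Identify $T$ with $\traj$ by $\phi_1$. Let $g(\alpha,\beta,\lambda)$ be the concatenation of $\alpha$ and $\beta$ with the weight $1-\lambda$ at $q$. This is a homeomorphism onto the open set $\{w(q)>0\}$, and it satisfies $(i)$, $(ii)$ and $(iii)$.
\end{proof}

\subsection{Local Product Structure}

\begin{proposition}\label{prop.chart}
Each $q \in Z$ has an open neighborhood $N \cong N^+ \times N^-$, where $N^\pm$ is a contractible open neighborhood of $q$ in $X_q^\pm$, such that the point $(x,y)$ has source $e_-(x)$ and target $e_+(y)$.
\end{proposition}

We call such a neighborhood a {\it chart} at $q$.

\begin{proof}
Put $c = h(q)$, and choose $\epsilon<1$ smaller than the gaps between critical values. Let $B^\pm$ be the compact set $X_q^\pm \cap \{|h-c| \leq \epsilon\}$. We construct a map $\Psi: B^+ \times B^- \to X$. If one factor is a point, let $\Psi$ be the inclusion of the other. Otherwise, for trajectories $\alpha$ ending at $q$ and $\beta$ starting at $q$, and for $a,b \in [0,\epsilon]$, put
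$$ \Psi(\alpha(c-a),\beta(c+b)) = g(\alpha,\beta,ab)(c+b-a). $$
By $(i)$, this gives $\Psi(x,q) = x$ and $\Psi(q,y) = y$. If $a,b>0$, then by $(ii)$ we may replace $\alpha$ by its last unbroken piece and $\beta$ by its first. These pieces are determined by the arguments of $\Psi$. So $\Psi$ is well defined. It is continuous because $B^+ \times B^-$ is a quotient of the compact space of tuples $(\alpha,a,\beta,b)$.

By $(iii)$, the point $\Psi(x,y)$ has source $e_-(x)$ and target $e_+(y)$. In particular, it determines whether $a$ or $b$ vanishes. If neither does, its orbit determines the unbroken trajectories $\alpha,\beta$ and the number $ab$, and its level determines $b-a$. The map $(a,b) \mapsto (ab,b-a)$ is a homeomorphism from the closed quadrant to a closed half-plane. So $\Psi$ is injective, and hence an embedding.

Its image is a neighborhood of $q$. Otherwise there are points $x_k \to q$ outside the image, which we may take to have a common source $p$ and a common target $r$. The image contains $B^+$ and $B^-$, so $p \neq q \neq r$. A subsequence of the orbit closures $\gamma_k \in \traj(p,r)$ converges to a trajectory through $q$. For large $k$ we then have $\gamma_k = g(\alpha_k,\beta_k,\lambda_k)$ with $\lambda_k \to 0$. The solutions of $a_kb_k = \lambda_k$ and $b_k - a_k = h(x_k) - c$ tend to zero, so $x_k$ lies in the image for large $k$. This is a contradiction.

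Finally, the sets $X_q^\pm \cap \{|h-c|<\epsilon'\}$ form a neighborhood basis of $q$ in $X_q^\pm$ by $(G3)$. They are contractible by Lemma \ref{lem.extend}. Take $N^\pm$ of this form, with $\epsilon'$ small.
\end{proof}

\begin{remark}\label{rem.local}
Every point of $W(p,q)$ can be translated into a chart at $p$. It therefore has a neighborhood in $X_q^+$ of the form $N^+ \times \RR^d$, where $N^+$ is open in $X_p^+$ and $W(p,q)$ corresponds to $\{p\} \times \RR^d$. Consequently, $X_q^+$ has a basis of contractible open sets. The same holds for $X_q^-$ by symmetry, and hence for $X$.

As a finite union of manifolds, $X$ has finite covering dimension. Equivalences of sheaves on its locally closed subsets can therefore be tested on stalks \cite[\S 7.2]{HTT}. The spaces $X$ and $X_q^\pm$ are Euclidean neighborhood retracts, so locally constant sheaves on them are local systems on their singular complexes \cite[\S A.4]{HA}. We use these facts for sheaves of $\infty$-categories as well.
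\end{remark}

\begin{lemma}\label{lem.pullback}
Let $U^+ \times U^-$ be an open subset of a chart, with $U^-$ contractible. Every sheaf on $U^+ \times U^-$ which satisfies $(F1)$ is pulled back from $U^+$.
\end{lemma}

\begin{proof}
The unstable sets meet $U^+ \times U^-$ in the products $(U^+ \cap X_p^-) \times U^-$. A locally constant sheaf on such a product is pulled back from the first factor. By base change, its extension by zero is pulled back from $U^+$. The given sheaf is a finite extension of sheaves of this form, and pullback from $U^+$ is fully faithful by $(S2)$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm.fund}}\label{sec.proof}

\begin{proof}[Proof of $(a)$]
Translations preserve $\Fund$, so it suffices to work in a chart $N = N^+ \times N^-$ at a point $q$. Let $\pr$ be the projection to $N^+$, and put $\sF_C = \pr^\ast\omega_{N^+}(C)$.

The sheaf $\sF_C$ is fundamental. Indeed, by Remark \ref{rem.local} and $(S4)$, the sheaf $\omega_{N^+}(C)$ is locally constant on each $N^+ \cap X_p^-$. This gives $(F1)$. Each stable set meets $N$ in a product $N^+ \times L$, where $L = N^- \cap X_r^+$ is a manifold. By $(S4)$, the restriction of $\sF_C$ to it is locally $\omega(\Sigma^{-\dim L}C)$. This gives $(F2)$.

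The functor $C \mapsto \sF_C$ thus defines a map from the constant sheaf with value $\cC$ to $\Fund|_N$. We check that it is an equivalence on stalks. If $U^+$ and $U^-$ are contractible open sets, then $\cC \to \Fund(U^+ \times U^-)$ is fully faithful by $(S2)$ and $(S3)$. Such products form a basis, so the map is fully faithful on stalks.

Now let $\sF$ be a fundamental sheaf defined near a point $(x,y)$. By Lemma \ref{lem.pullback}, we may assume that $\sF = \pr^\ast\sG$. Let $N^+ \times L$ be the stable set through $(x,y)$. By $(F2)$ and $(S4)$, the restriction of $\sF$ to it agrees near $(x,y)$ with that of some $\sF_C$. Restricting further to $N^+ \times \{y\}$ gives $\sG \simeq \omega(C)$ near $x$. Hence $\sF \simeq \sF_C$ near $(x,y)$.
\end{proof}

\begin{proof}[Proof of $(b)$]
The unstable sets are contractible, so a sheaf on $X$ satisfies $(F1)$ exactly when it is constructible. Let $\sF$ be constructible and put $V = \wH\sF$. By Theorem \ref{thm.classification}, it suffices to show that $\kappa_V$ is an equivalence if and only if $\sF$ satisfies $(F2)$.

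We first show that $\mathrm{th}$ and $\mathrm{ex}$ are equivalences. In a chart at $p$, write $\sF = \pr^\ast\sG$ by Lemma \ref{lem.pullback}, and put
$$ C = \fib\big( \Gamma(N^+,\sG) \to \Gamma(N^+ \setminus \{p\},\sG) \big). $$
Let $L$ be either $N^-$ or $N^- \cap X_q^+$. Pulling back sections gives a map from the constant sheaf $C$ on $L$ to the $!$-restriction of $\sF|_{N^+ \times L}$ to $\{p\} \times L$. By $(S2)$, this map is an equivalence on sections over contractible open subsets of $L$. It is therefore an equivalence. The exchange map intertwines the maps obtained for the two choices of $L$.

It follows that, within the chart, $\iota_-^!\sF$ is constant on $X_p^-$ and $\mathrm{ex}$ is an equivalence on $W(p,q)$. The translates of the chart cover $X_p^-$, and $\sF$ is invariant. So $\mathrm{ex}$ is an equivalence on all of $W(p,q)$, and $\iota_-^!\sF$ is locally constant on $X_p^-$. Since $X_p^-$ is contractible, $\mathrm{th}$ is an equivalence as well.

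Let $\mathscr{Q}$ be the cofiber of $\mathrm{tr}: \sF|_{X_q^+} \to \omega(V_q)$. By Lemma \ref{lem.kappa}, the map $\kappa_V$ is an equivalence on all $W(p,q)$ with $p \neq q$ if and only if the $!$-restrictions of $\mathscr{Q}$ to these sets vanish. By induction along the open sets $U_i$, this says that $\mathscr{Q}$ is supported at $q$. On the other hand, $\Gamma_c(X_q^+,\mathscr{Q}) = 0$ by $(S3)$, since $X_q^+$ is contractible. So $\mathscr{Q}$ is supported at $q$ only if it vanishes. Thus $\kappa_V$ is an equivalence if and only if every trace is an equivalence. By $(S3)$ again, this means that each $\sF|_{X_q^+}$ has the form $\omega(C)$.

It remains to see that this last condition is local on $X_q^+$. Sheaves which are locally of the form $\omega(C)$ constitute a sheaf of $\infty$-categories on $X_q^+$. The map to it from the constant sheaf $\cC$ is an equivalence on stalks, by $(S3)$ and Remark \ref{rem.local}. Since $X_q^+$ is contractible, every global section comes from $\cC$.
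\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C} from Theorem \ref{thm.fund}]
The automorphism group of $\Sp$ is $\Pic(\Sph)$. By $(a)$, the sheaf $\Fund$ is therefore classified by a map $\theta: X \to \mathrm{B}\Pic(\Sph)$. Definition \ref{def.fund} refers only to the stable and unstable sets, so $\theta$ depends only on the topological flow. By definition, $\theta$-twisted local systems are the global sections of $\Fund$. By $(b)$, these are the fundamental cycles.

A chart at $q$ identifies the germ at $q$ of a global section with the spectrum $V_q$. Every path component of $X$ contains a fixed point. So all the $V_q$ are spheres exactly when the section is everywhere invertible. Such sections trivialize the principal $\Pic(\Sph)$-bundle classified by $\theta$; that is, they are the nullhomotopies of $\theta$. The cells of $\Gamma(X,\sF)$ are the summands $V_q$ of the layers of $\Tow(\sF)$.
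\end{proof}

\subsection{Examples: Morse Theory and Floer Theory}

\begin{example}
Let $K$ be a closed topological manifold, and let $X$ be its unreduced suspension, flowing from one pole to the other. Then $X$ is regular, with $\traj = K$. Near the first pole, the generating fundamental sheaf is $\Sph$. Near the second, it is $\omega(\Sph)$. Thus $\theta$ is obtained by clutching along the invertible local system $\omega_{K \times \RR}(\Sph)$. It is null exactly when the Spivak fibration of $K$ is trivial of constant rank.
\end{example}

\begin{corollary}\label{cor.smale}
Let $X = M$ be a closed manifold with a Morse--Smale gradient flow. Then $\wH$ identifies local systems on $M$ with fundamental cycles on $\traj$. In particular, the canonical cycle $\wH\Sph$ is fundamental. The space of fundamental cycles for which each $V_p$ is a sphere is $\Map(M,\Pic(\Sph))$, and the solution attached to $\xi$ is the filtered dual of the Thom spectrum of $\xi^{-1}$.
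\end{corollary}

\begin{proof}
The flow is regular by \cite{wehrheim}. The stable sets are manifolds, so by $(S4)$ the local models $\sF_C$ are locally constant, and every locally constant sheaf is fundamental. Thus $\Fund$ is the sheaf of local systems. Apply Theorems \ref{thm.fund} and \ref{thm.reconstruction}, noting that the limit of an invertible local system is dual to the colimit of its inverse.
\end{proof}

\begin{corollary}\label{cor.floer}
Let $X$ be regular. Suppose that there is a function $\mu: Z \to \mathbf{Z}$ such that each $W(p,q)$ has pure dimension $\mu(q) - \mu(p)$. Let $\cC$ be the derived $\infty$-category of $\mathbf{F}_2$. There is a unique fundamental sheaf $\sF$ with $(H\sF)_p \simeq \Sigma^{-\mu(p)}\mathbf{F}_2$ for all $p$. Its cohomology is that of the complex with basis $Z$ and differential
$$ dp = \sum_{\mu(q) = \mu(p)+1} |\traj(p,q)| \cdot q. $$
In Example \ref{ex.floer}, for graded Lagrangians and regular data, this is Floer cohomology.
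\end{corollary}

\begin{proof}
Consider the sheaf of spaces consisting of those fundamental sheaves which are locally $\omega(\Sigma^{-\mu(r)}\mathbf{F}_2)$ on each $X_r^+$. By the proof of Theorem \ref{thm.fund}$(a)$, in a chart at $q$ these are the sheaves locally equivalent to $\sF_C$ with $C = \Sigma^{-\mu(q)}\mathbf{F}_2$. The object $C$ has a contractible space of automorphisms. So this sheaf of spaces is final, which gives existence and uniqueness.

The function $\mu$ increases strictly along trajectories. By Proposition \ref{prop.compact}, the closure of $X_q^+$ therefore meets only those other stable sets $X_p^+$ with $\mu(p)<\mu(q)$. Hence the sets $\{\mu \circ e_+ \leq m\}$ are closed. They filter $\Gamma(X,\sF)$ with layers $\bigoplus_{\mu(p)=m} V_p$, where $V = \wH\sF$. The $m$th layer is concentrated in cohomological degree $m$, so it remains to compute the connecting maps.

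Use naturality with respect to the counit $E(V_p) \to \sF$, where $V_p$ is regarded as a sheaf on $Z$ supported at $p$. Over $\{\mu \circ e_+ \leq \mu(p)+1\}$, the sheaf $E(V_p)$ is the extension by zero of a constant sheaf on a finite union of rays issuing from $p$. There is one ray for each trajectory counted by $dp$. Its connecting map has an invertible component $\Sigma^{-1}V_p \to \Gamma_c(\RR,V_p)$ for each ray. By Lemma \ref{lem.action}, the counit maps the summand of a ray ending at $q$ to $V_q$ by the action of $A$. This map is an equivalence, because $\kappa_V$ is. So each trajectory contributes $1$.
\end{proof}

\end{document}
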